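\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Unitarity of certain principal $W$--superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all non-critical levels at which the simple principal
$W$--algebra of $G(3)$, or of $\osp(m|2)$ with $m\ge3$ odd, is unitary.
They form two infinite sequences together with their common limit. For
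$G(3)$ this proves a conjecture of Kac, M\"oseneder Frajria and Papi.
We also construct an infinite unitary series for even $m$, and determine
the $a\notin\Q$ for which the principal $W$--algebra of $D(2,1;a)$ has
infinitely many unitary levels.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a family of vertex operator superalgebras is to
decide which of its members are unitary. For the Virasoro and
superconformal algebras this problem was studied in \cite{FQS1},
\cite{FQS2}, \cite{GKO}, \cite{DPYZ}, for principal $W$--algebras of Lie
algebras in \cite{ACL}, \cite{CTW}, and for minimal $W$--algebras in
\cite{KMP2}.

Let $\g$ be a basic Lie superalgebra. Let $W_k(\g)$ be the simple
$W$--algebra of level $k\ne-h^\vee$ attached to a principal nilpotent
element of $\g_{\bar0}$, and let $U(\g)$ be the set of levels at which it
is unitary. Kac, M\"oseneder Frajria and Papi \cite{KMP3} conjecture that
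$U(G(3))$ is infinite and bounded, and that $U(D(2,1;a))$ is finite for
irrational $a$. They list both cases as open, and note that their free
field argument does not apply to $G(3)$.

In this paper we settle both questions. Let $\g$ be $G(3)$ or
$\osp(m|2)$, and normalize the invariant form by $(\delta|\delta)=1$,
where $2\delta$ is the positive root of the factor $\mathfrak{sp}(2)$ of
$\g_{\bar0}$. For $G(3)$, and for odd $m\ge3$, we shall prove that
$W_k(\g)$ is unitary if and only if
\begin{equation}\label{odd-list}
k+h^\vee=1\quad\mbox{or}\quad k+h^\vee=1+\frac2p,
\qquad p\in\Z,\ \ p\ge2\ \mbox{ or }\ p\le-3
\end{equation}
(cf. Section \ref{sec-odd}). For even $m\ge4$ we shall prove that
$W_k(\g)$ is unitary if
\begin{equation}\label{even-list}
k+h^\vee=\frac2p,\qquad p\in\Z,\ \ p\ge2,
\end{equation}
and that there are no other real unitary levels when $m\ge8$ (cf.
Section \ref{sec-even}). For $a\notin\Q$, the set $U(D(2,1;a))$ is
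infinite if and only if two of the numbers $1$, $|a|$, $|1+a|$ are equal
(cf. Section \ref{sec-D}). Thus the conjectured finiteness holds for
every real irrational $a$, but it does not extend to all complex $a$.
The case of $F(4)$, which is also left open in \cite{KMP3}, is not
decided here.

Unitarity is often proved by using free bosons with an imaginary
background charge. This is Fairlie's construction (cf. \cite{KR}), which
was extended to $W$--algebras in \cite{CTW}, \cite{KMP2}, \cite{KMP3}.
It requires a definite form on the space of bosons, and in our cases the
form is indefinite. We therefore keep only a definite subspace of the free
fields. The remaining ones enter through a Neveu--Schwarz or $N=2$
superconformal algebra, which we place in its discrete series. In the
other direction, we find a Virasoro or Neveu--Schwarz subalgebra of the
$W$--algebra whose central charge restricts the level.

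The two smallest algebras are known in the physics literature. For
$\osp(3|2)$ one gets the algebra $SW(3/2,2)$, and (\ref{odd-list}) gives
the two series of central charges found by Gepner and Noyvert \cite{GN}.
For $D(2,1;a)$ one gets $SW(3/2,3/2,2)$, whose unitary models were studied
by Noyvert \cite{No}. The use of Virasoro and Neveu--Schwarz subalgebras
to obtain necessary conditions is taken from these two papers.

\section{Unitary vertex operator superalgebras}\label{sec-unit}

In this section we recall some facts on invariant Hermitian forms, and
express their positivity without using the conformal vector.

All vertex operator superalgebras $(V,\omega)$ are assumed to satisfy
$$V=\bigoplus_{\Delta\in\frac12\Z_+}V_\Delta,\qquad V_0=\C\vac,\qquad
\omega_{(2)}V_1=0,$$
where $V_\Delta$ is finite-dimensional of parity $2\Delta$. For
$a\in V_\Delta$ we write
$Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_nz^{-n-\Delta}$. We put $ab=a_{(-1)}b$
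and denote the translation operator by $\partial$. A {\em conjugation}
of $V$ is an antilinear involutive automorphism $\phi$ fixing $\omega$.

For every conjugation $\phi$ there is a unique Hermitian form on $V$,
antilinear in the first argument, such that $(\vac,\vac)=1$ and
\begin{equation}\label{inv}
(a_nv,w)=(-1)^{\lceil\Delta\rceil}(v,\phi(a)_{-n}w)
\end{equation}
for all quasi-primary $a\in V_\Delta$. Its kernel is the maximal ideal of
$V$ (cf. \cite{Li}, \cite{AL}, \cite{KMP1}). The opposite sign convention
for odd $a$ amounts to composing $\phi$ with the parity automorphism.

\begin{definition}
The pair $(V,\phi)$ is called positive if this form is positive
semidefinite. The algebra $V$ is called unitary if the form is positive
definite for some conjugation $\phi$.
\end{definition}

If $(V,\phi)$ is positive, then the simple quotient of $V$ is unitary.
A tensor product of positive pairs is positive, since by (\ref{inv}) its
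form is the product of the two forms.

For $a,b\in V_\Delta$ define
$$a_{(2\Delta-1)}b=B(a,b)\vac,\qquad
H(a,b)=(-1)^{\lceil\Delta\rceil}B(\phi a,b).$$
By skew-symmetry $B$ is symmetric, and so $H$ is Hermitian.

\begin{lemma}\label{crit}
The pair $(V,\phi)$ is positive if and only if $H$ is positive
semidefinite on every $V_\Delta$.
\end{lemma}

\begin{proof}
Let $P_\Delta$ be the space of quasi-primary vectors of weight $\Delta$.
Since $\omega_{(2)}V_1=0$, the representation theory of $\mathfrak{sl}(2)$
gives
$$V=\C\vac\oplus\bigoplus_{\Delta>0,\ j\ge0}\partial^jP_\Delta .$$
This decomposition is orthogonal for $(\cdot,\cdot)$. In each weight it
is also orthogonal for $H$, because quasi-primary vectors of different
weights have zero two-point function. Let $a,b\in P_\Delta$. Then
$(a,b)=H(a,b)$ by (\ref{inv}). The $\mathfrak{sl}(2)$ relations, and
differentiation of the two-point function $B(\phi a,b)(z-w)^{-2\Delta}$,
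give
$$(\partial^ja,\partial^jb)=j!\,(2\Delta)_j\,H(a,b),\qquad
H(\partial^ja,\partial^jb)=(2\Delta)_{2j}\,H(a,b),$$
where $(s)_j=s(s+1)\cdots(s+j-1)$. Both factors are positive.
\end{proof}

The form $H$ depends only on the grading, the products and $\phi$.
Hence we get:

\begin{corollary}\label{sub}
Let $V\subset V'$ be vertex operator superalgebras with
$V_\Delta\subset V'_\Delta$ for all $\Delta$. Their conformal vectors may
be different. Let $\phi$ be a conjugation of $V'$ which restricts to a
conjugation of $V$. If $(V',\phi)$ is positive, then so is $(V,\phi)$.
\end{corollary}

We shall need the following classical results (cf. \cite{FQS1},
\cite{FQS2}, \cite{S}, \cite{GKO}, \cite{DPYZ}). They apply to the
universal algebras and to all their nonzero quotients. Here $p$ denotes
an integer with $p\ge2$.

\begin{proposition}\label{classical}
\mbox{}
\begin{enumerate}
\item The Virasoro vertex operator algebra is positive if and only if
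$c\ge1$ or $c=1-\frac6{p(p+1)}$.
\item The Neveu--Schwarz vertex operator superalgebra, with the
conjugation fixing its odd generator, is positive if and only if
$c\ge\frac32$ or $c=\frac32-\frac{12}{p(p+2)}$.
\item The $N=2$ vertex operator superalgebra, with the conjugation
$j\mapsto-j$, $g^\pm\mapsto g^\mp$, is positive if $c=3-\frac6p$.
\end{enumerate}
\end{proposition}

In (3) the generators are normalized by
\begin{equation}\label{N2}
\begin{gathered}
g^+(z)g^-(w)\sim\frac{c/3}{(z-w)^3}+\frac{j(w)}{(z-w)^2}
+\frac{L(w)+\frac12\partial j(w)}{z-w},\\
j(z)g^\pm(w)\sim\frac{\pm g^\pm(w)}{z-w},\qquad
j(z)j(w)\sim\frac{c/3}{(z-w)^2}.
\end{gathered}
\end{equation}

For $v\in V_{3/2}$ put $C(v)=(v_{(0)}v)_{(1)}v\in V_{3/2}$.

\begin{lemma}\label{NS}
Assume that $V_{1/2}=V_1=0$. Let $0\ne v\in V_{3/2}$ satisfy $C(v)=3Nv$
with $N\ne0$. Then $v$ generates a Neveu--Schwarz subalgebra of central
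charge
$$c(v)=\frac{3B(v,v)}{2N}.$$
Suppose also that the simple quotient of $V$ is unitary for a conjugation
$\phi$ which preserves the span of the image of $v$. Then $c(v)$ is one of
the numbers in Proposition \ref{classical}(2).
\end{lemma}

\begin{proof}
Rescale $v$ so that $N=1$, and put $L=\frac12v_{(0)}v$. Then $v_{(1)}v=0$,
$L_{(1)}v=\frac32v$, and $L_{(n)}v=0$ for $n\ge2$. By skew-symmetry
$$L_{(0)}v=v_{(0)}v_{(0)}v=2v_{(0)}L=-2L_{(0)}v+3\partial v,$$
so $L_{(0)}v=\partial v$. The Virasoro relations for $L$ now follow from
the Jacobi identity.

Pass to the simple quotient. If $v$ becomes zero, then $c(v)=0$, which is
the case $p=2$. Otherwise $\phi v=\lambda v$, and $C(\phi v)=3\phi v$ gives
$\lambda=\pm1$. Hence $\phi L=L\ne0$ and $c(v)=2(L,L)>0$. Since
$(v,v)=\frac23\lambda c(v)$, we get $\lambda=1$. Now apply Corollary
\ref{sub} and Proposition \ref{classical}(2).
\end{proof}

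Let $\h$ be a finite-dimensional space with a nondegenerate symmetric
form. Denote by $M(\h)$ the Heisenberg vertex algebra and by $F(\h)$ the
free fermion vertex superalgebra, with generators $h$ and $\psi_h$ for
$h\in\h$, and relations
$$h(z)h'(w)\sim\frac{(h|h')}{(z-w)^2},\qquad
\psi_h(z)\psi_{h'}(w)\sim\frac{(h|h')}{z-w}.$$
Their standard conformal vectors are $\omega^M=\frac12\sum u_iu^i$ and
$\omega^F=\frac12\sum(\partial\psi_{u_i})\psi_{u^i}$, where $u_i$, $u^i$
are dual bases. An antilinear involution $\phi$ of $\h$ such that
\begin{equation}\label{real}
(\phi h|\phi h')=\overline{(h|h')}
\end{equation}
induces conjugations of $M(\h)$ and $F(\h)$. If $\phi h=h$, then by
(\ref{inv}) the adjoints of $h_n$ and $(\psi_h)_r$ are $-h_{-n}$ and
$-(\psi_h)_{-r}$. So both algebras are positive when the form is
{\em negative} definite on the real subspace $\h^\phi$.

\section{The free field construction of $W^k(\g)$}\label{sec-free}

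In this section we recall the free field realization of the universal
principal $W$--algebra $W^k(\g)$ of \cite{KRW}, and deduce a sufficient
condition for the unitarity of its simple quotient $W_k(\g)$.

Let $\{e,2x,f\}$ be a principal $\mathfrak{sl}(2)$--triple in
$\g_{\bar0}$. In all our cases the centralizer of $x$ in $\g$ is a Cartan
subalgebra $\h$, which we identify with $\h^*$. The roots with
$(\alpha|x)>0$ form a positive system. Let $\rho$ be its Weyl vector. Its
set of simple roots is $\Pi=\Pi_{1/2}\cup\Pi_1$, where $(\alpha|x)=i$ for
$\alpha\in\Pi_i$. The roots in $\Pi_{1/2}$ are odd and those in $\Pi_1$ are
even. Let $\delta,\epsilon_0,\epsilon_1,\dots$ be orthogonal, with
$(\delta|\delta)=1$ and $(\epsilon_i|\epsilon_i)=-1$. For $n\ge1$ we have
$$
\begin{array}{l|l|l}
\g&\Pi_{1/2}&\Pi_1\\ \hline
G(3)&\delta,\ \epsilon_1-\delta&\eta\\
\osp(2n+1|2)&\delta,\ \epsilon_1-\delta&
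\epsilon_{i+1}-\epsilon_i\ \ (1\le i<n)\\
\osp(2n+2|2)&\delta\pm\epsilon_0,\ \epsilon_1-\delta&
\epsilon_{i+1}-\epsilon_i\ \ (1\le i<n)\\
D(2,1;a)&\alpha_1,\ \alpha_2,\ \alpha_3&\mbox{none.}
\end{array}
$$
For $G(3)$, the vectors $\epsilon_1$, $\eta$ are the short and long simple
roots of $G_2$, so $(\eta|\eta)=-3$, $(\eta|\epsilon_1)=\frac32$ and
$(\eta|\delta)=0$. For $D(2,1;a)$, the $\alpha_i$ are isotropic and their
three mutual products are proportional to $1$, $a$, $-1-a$. We shall also
use $\osp(1|2)$, with $\Pi=\Pi_{1/2}=\{\delta\}$, and $\mathfrak{sl}(2|1)$,
for which $\Pi=\Pi_{1/2}$ consists of two isotropic roots.

Let $\h_{1/2}$ be the span of $\Pi_{1/2}$. The neutral fermions
$\Phi_\alpha$, $\alpha\in\Pi_{1/2}$, of the quantum reduction have Gram
matrix $(f|[e_\alpha,e_\beta])$. An entry is nonzero exactly when
$\alpha+\beta$ is a root, which in our cases means that
$(\alpha|\beta)\ne0$. By inspection, a rescaling of the $e_\alpha$ makes
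this matrix equal to $((\alpha|\beta))$. So we may identify $\Phi_\alpha$
with $\psi_\alpha$. Put
$$\cF=M(\h)\otimes F(\h_{1/2}),\qquad t=\gamma^2=\frac1{k+h^\vee}.$$
Let $e^\lambda$ be the highest weight vector of weight $\lambda$ in a Fock
module for $M(\h)$. The screening operators on $\cF$ are
$$Q_\alpha=\operatorname{Res}_zY(\psi_\alpha e^{\gamma\alpha},z)\quad
(\alpha\in\Pi_{1/2}),\qquad
Q_\alpha=\operatorname{Res}_zY(e^{\gamma\alpha},z)\quad(\alpha\in\Pi_1).$$

The following theorem collects results from \cite{KW}, \cite{Na} and
\cite{G}.

\begin{theorem}\label{miura}
\mbox{}
\begin{enumerate}
\item $W^k(\g)$ is freely generated, with one generator of weight $s+1$
for each irreducible summand of spin $s$ in the $\mathfrak{sl}(2)$--module
$\g$.
\item For every $\gamma\ne0$ the Miura map identifies $W^k(\g)$ with a
graded subalgebra $\cW_\gamma(\g)$ of $\cF$. Its conformal vector and
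central charge are
$$\omega=\omega^M+\omega^F+\partial\rho_\gamma,\qquad
c=\dim\h+\tfrac12\dim\h_{1/2}-12(\rho_\gamma|\rho_\gamma),$$
where $\rho_\gamma=\gamma\rho-\gamma^{-1}x$.
\item For generic $\gamma$ we have
$\cW_\gamma(\g)=\bigcap_{\alpha\in\Pi}\operatorname{Ker}Q_\alpha$.
\end{enumerate}
\end{theorem}

By (1), the subspaces of weight $\frac12$ and $1$ vanish, except for
$\mathfrak{sl}(2|1)$, where there is one primary vector of weight $1$.

The algebra $W^k(\g)$ is the kernel of a differential which is polynomial
in $k$, and its character does not depend on $k$ \cite{KW}. So each weight
space of $\cW_\gamma(\g)$ is a point of a Grassmannian which depends
algebraically on $\gamma\ne0$. The matrices of the $Q_\alpha$ are polynomial
in $\gamma$. Hence, in each fixed weight, the equality in (3) holds for all
but finitely many $\gamma$. Passing to the limit, we obtain:

\begin{lemma}\label{limit}
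Let $v(\gamma)\in\cF_\Delta$ depend continuously on $\gamma\ne0$ and be
annihilated by all $Q_\alpha$. Then $v(\gamma)\in\cW_\gamma(\g)$ for every
$\gamma\ne0$.
\end{lemma}

Now let $\Pi'\subset\Pi_{1/2}$ be the set of simple roots of a subalgebra
$\g'$ of type $\osp(1|2)$, $\mathfrak{sl}(2|1)$ or $\osp(3|2)$, with the
restricted form. Let $\h'$ be the span of $\Pi'$ and let $\h''$ be its
orthogonal complement in $\h$.

\begin{proposition}\label{induction}
Let $t>0$. Let $\phi$ be an antilinear involution of $\h$ which satisfies
(\ref{real}) and preserves the sets $\Pi_{1/2}$, $\Pi_1$ and $\Pi'$. Then
$\phi$ induces conjugations of $\cW_\gamma(\g)$ and $\cW_\gamma(\g')$.
Assume that the form is negative definite on $(\h'')^\phi$ and that
$(\cW_\gamma(\g'),\phi)$ is positive. Then $W_k(\g)$ is unitary.
\end{proposition}

\begin{proof}
For real $\gamma$, the conjugation $\phi$ of $\cF$ maps
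$\operatorname{Ker}Q_\alpha$ onto $\operatorname{Ker}Q_{\phi\alpha}$. So it
preserves a given weight space of $\cW_\gamma(\g)$ for all but finitely many
real $\gamma$, and by continuity for all real $\gamma\ne0$. The vectors $x$
and $\rho$ are determined by their products with the simple roots, where
$(\rho|\alpha)=\frac12(\alpha|\alpha)$. Hence $\phi$ fixes $x$, $\rho$ and
$\omega$. The same holds for $\g'$.

Write $\cF=\cF'\otimes\cF''$, where
$$\cF'=M(\h')\otimes F(\h'),\qquad
\cF''=M(\h'')\otimes F(\h''\cap\h_{1/2}).$$
The operators $Q_\alpha$, $\alpha\in\Pi'$, act on the first factor only.
Therefore Theorem \ref{miura}(3), applied to $\g$ and $\g'$, gives
\begin{equation}\label{embedding}
\cW_\gamma(\g)\subset\cW_\gamma(\g')\otimes\cF''
\end{equation}
for generic $\gamma$. By continuity this holds for every $\gamma\ne0$.

Give $\cF''$ its standard conformal vector. Then both factors on the right
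of (\ref{embedding}) are positive. The two sides of (\ref{embedding}) need
not have the same conformal vector, but they have the same grading. By
Corollary \ref{sub}, the pair $(\cW_\gamma(\g),\phi)$ is positive.
\end{proof}

In the calculations below we shall use the following formulas. For
$\beta\in\h_{1/2}$ let $Q=\operatorname{Res}_zY(\psi_\beta e^\beta,z)$.
Omitting the factor $e^\beta$ on the right, we have
\begin{equation}\label{Q}
\begin{gathered}
Qh=-(\beta|h)\psi_\beta,\qquad Q(\partial\psi_g)=(\beta|g)\beta,\\
Q(h\psi_g)=(\beta|g)\bigl(h-(\beta|h)\beta\bigr)-(\beta|h)\psi_\beta\psi_g .
\end{gathered}
\end{equation}
On a product $\psi_{g_1}\cdots\psi_{g_r}$ the operator $Q$ acts by
contraction with $\beta$.

\section{Unitarity of $W_k(\g)$ for $G(3)$ and for $\osp(m|2)$, $m$ odd}
\label{sec-odd}

In this section $\g$ is $G(3)$ or $\osp(2n+1|2)$ with $n\ge1$.

For $G(3)$ we have $(\rho|\rho)=-\frac34$, $(\rho|x)=\frac94$ and
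$(x|x)=-\frac{109}{12}$. For $\osp(2n+1|2)$ we have
$(\rho|\delta)=(x|\delta)=\frac12$, $(\rho|\epsilon_i)=\frac32-i$ and
$(x|\epsilon_i)=i$. So the central charges are, respectively,
\begin{equation}\label{c-odd}
\begin{gathered}
c=58+9t+\frac{109}t,\\
c=\frac9t-3+\sum_{i=2}^n\Bigl(1+\frac3t\bigl((2i-3)t+2i\bigr)^2\Bigr).
\end{gathered}
\end{equation}

Put $\psi=\psi_\delta$, $\chi=\psi_{\epsilon_1}$ and $q=\gamma-\gamma^{-1}$.
Define
$$G=\delta\psi+q\,\partial\psi,\qquad
L=\tfrac12\delta\delta+\tfrac q2\partial\delta+\tfrac12(\partial\psi)\psi,
\qquad K=-\tfrac12(\partial\chi)\chi .$$
The vectors $G$, $L$ satisfy the Neveu--Schwarz relations with central
charge
\begin{equation}\label{cNS}
c'=\frac32-\frac{3(t-1)^2}t=\frac{3(2t-1)(2-t)}{2t},
\end{equation}
and $K$ is the conformal vector of the fermion $\chi$. By (\ref{Q}) we have
$Q_\delta G=0$. Lemma \ref{limit} and Theorem \ref{miura}(1) show that $G$
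and $L$ generate $\cW_\gamma(\osp(1|2))$.

The tensor product of a Neveu--Schwarz algebra and a free fermion is known
to contain two commuting Virasoro vectors \cite{CPSS}. We shall see that
one of them belongs to $\cW_\gamma(\g)$. Let
$$u=L+(2t-1)K-\gamma\,\chi G .$$

\begin{lemma}\label{vir}
The vectors $\omega$ and $u$ form a basis of the weight two subspace of
$\cW_\gamma(\g)$. They satisfy
$$u_{(1)}u=2(t+1)u,\qquad B(\omega,u)=\frac{(2t-1)(3-t)}{2t},$$
and $B(u,u)=(t+1)B(\omega,u)$.
\end{lemma}

\begin{proof}
Clearly $Q_\delta u=0$. The only boson occurring in $u$ is $\delta$, which
is orthogonal to $\Pi_1$. So $Q_\alpha u=0$ for $\alpha\in\Pi_1$.

For the remaining simple root let $v=e^{\gamma(\epsilon_1-\delta)}$. This is
a highest weight vector for $G$ and $L$, with
$$
\begin{gathered}
L_0v=(t-\tfrac12)v,\qquad G_{-1/2}v=-\gamma\psi_{-1/2}v,\\
L_{-1}G_{-1/2}v=(t\,\delta_{-1}\psi_{-1/2}-\gamma\psi_{-3/2})v=t\,G_{-3/2}v .
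\end{gathered}
$$
The vector which defines $Q_{\epsilon_1-\delta}$ is
$S=\chi_{-1/2}v+\gamma^{-1}G_{-1/2}v$. Put $y=\chi G$, so that
$y_n=\sum_r\chi_{n-r}G_r$. Since $\chi_{1/2}\chi_{-1/2}v=-v$, we get
\begin{align*}
y_0S&=G_{-1/2}v+\gamma^{-1}(2t-1)\chi_{-1/2}v,\\
y_{-1}S&=G_{-3/2}v+\gamma^{-1}\chi_{-1/2}L_{-1}v
+\gamma^{-1}(2t-1)\chi_{-3/2}v .
\end{align*}
It follows that $u_0S=0$ and
$u_{-1}S=\gamma^{-1}(L_{-1}G_{-1/2}-t\,G_{-3/2})v=0$. For $n\ge1$ we have
$u_nS=0$ by degree. Thus $Y(u,z)S$ has no pole, and skew-symmetry gives
$Q_{\epsilon_1-\delta}u=0$. By Lemma \ref{limit}, $u\in\cW_\gamma(\g)$. The
weight two subspace has dimension two by Theorem \ref{miura}(1), and $u$ is
not a multiple of $\omega$.

On the span of $L,K,y$ the product $a_{(1)}b$ is commutative, with
$$
\begin{gathered}
L_{(1)}L=2L,\qquad K_{(1)}K=2K,\qquad L_{(1)}K=0,\\
L_{(1)}y=\tfrac32y,\qquad K_{(1)}y=\tfrac12y,\qquad
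y_{(1)}y=2L+\tfrac43c'K .
\end{gathered}
$$
These three vectors are orthogonal for $B$, of square lengths
$\frac12c'$, $\frac14$ and $\frac23c'$. They are also orthogonal to
$\omega-L-K$. The stated formulas now follow from (\ref{cNS}).
\end{proof}

\begin{theorem}\label{main-odd}
Let $\g$ be $G(3)$ or $\osp(2n+1|2)$ with $n\ge1$, and let $k\in\C$,
$k\ne-h^\vee$. Then $W_k(\g)$ is unitary if and only if $k$ satisfies
(\ref{odd-list}).
\end{theorem}

\begin{proof}
Condition (\ref{odd-list}) says that $t=1$ or $t=\frac p{p+2}$, where $p$ is
an integer with $p\ge2$ or $p\le-3$.

We first prove that it is sufficient. Let $\phi$ fix all roots. The form is
negative definite on the real vectors orthogonal to $\delta$. If $t=1$ then
$c'=\frac32$, and if $t=\frac p{p+2}$ then
$$c'=\frac32-\frac{12}{p(p+2)}.$$
This expression is unchanged by $p\mapsto-p-2$. So for $t=1$, for $p\ge2$
and for $p\le-4$, the algebra $\cW_\gamma(\osp(1|2))$ is positive by
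Proposition \ref{classical}(2). Proposition \ref{induction} with
$\Pi'=\{\delta\}$ shows that $W_k(\g)$ is unitary.

It remains to treat $p=-3$, that is, $t=3$. Take $\Pi'=\Pi_{1/2}$, so that
$\g'=\osp(3|2)$. By (\ref{c-odd}) and Lemma \ref{vir}, in $\cW_\gamma(\g')$
we have $B(\omega,\omega)=B(\omega,u)=0$. Hence $\omega$ lies in the kernel
of the invariant form, and the simple quotient of $\cW_\gamma(\g')$ is
$\C\vac$. In particular $\cW_\gamma(\g')$ is positive, and Proposition
\ref{induction} applies again.

Conversely, assume that $W_k(\g)$ is unitary for some conjugation $\phi$.
Then $c=2(\omega,\omega)$ is real and nonnegative. If $-1\le t<0$, then
(\ref{c-odd}) gives $c<0$, since $(2i-3)t+2i\ge3$. Moreover
$c=A_0+A_1t+A_2t^{-1}$ with real coefficients and $A_2>A_1\ge0$. So $c$ is
not real when $t$ is not real and $|t|<1$. We conclude that
\begin{equation}\label{excluded}
t\notin[-1,0),\qquad\mbox{and $t$ is real if $|t|<1$.}
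\end{equation}

Put $e_1=u/(t+1)$ and $e_2=\omega-e_1$. By Lemma \ref{vir} these are
orthogonal idempotents for the product $\frac12a_{(1)}b$, they span the
weight two subspace, and $B(e_1,e_2)=0$. Since there are no vectors of
weight one, $e_1$ is a Virasoro vector. Its central charge is
$$c_1=2B(e_1,e_1)=1-\frac{3(t-1)^2}{t(t+1)}.$$
We claim that $\phi$ fixes the image of $e_1$ in $W_k(\g)$. This is clear if
one of the two images is zero. Otherwise $\phi$ permutes them, because they
are the primitive idempotents. If it exchanged them, we would have
$(e_1,e_1)=B(e_2,e_1)=0$, which is impossible. This proves the claim.
By Corollary \ref{sub}, $c_1$ is one of the numbers in Proposition
\ref{classical}(1).

Suppose that $t\ne1$, and write $t=\frac p{p+2}$ with $p\in\C$. Then
$c_1=1-\frac6{p(p+1)}$. If $c_1>1$, then $p(p+1)<0$, so that $-1<p<0$ or
$\operatorname{Re}p=-\frac12$. In both cases $|t|<1$, and $t$ is negative or
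not real. This contradicts (\ref{excluded}). Therefore $p(p+1)=r(r+1)$ for
an integer $r\ge2$. Thus $p=r$ or $p=-r-1$, as required.
\end{proof}

If the long roots of $G_2$ are given square length $2$, then $h^\vee=2$ and
$(\delta|\delta)=-\frac23$. Since $t=(\delta|\delta)/(k+h^\vee)$ in any
normalization, we get:

\begin{corollary}
The set $U(G(3))$ is infinite and bounded. In the normalization with
$h^\vee=2$ it consists of $-\frac83$ and the numbers
$-\frac83-\frac4{3p}$, where $p\in\Z$ and $p\ge2$ or $p\le-3$.
\end{corollary}

\begin{remark}
For $\osp(3|2)$ the central charges are $6$ and $6+\frac{18}p$, in agreement
with \cite{GN}. The value $p=3$, with $c=12$ and $c_1=\frac12$, gives the
superconformal algebra associated with $Spin(7)$ holonomy.
\end{remark}

\section{Unitarity of $W_k(\osp(m|2))$ for $m$ even}\label{sec-even}

We begin with a calculation which is common to $D(2,1;a)$ and
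$\osp(2n+2|2)$. In the second case put $\alpha_1=\epsilon_1-\delta$,
$\alpha_2=\delta+\epsilon_0$ and $\alpha_3=\delta-\epsilon_0$. Let
$\beta_i=\gamma\alpha_i$, $\psi_i=\psi_{\beta_i}$,
$Q_i=\gamma Q_{\alpha_i}$, and
$$\kappa_1=(\beta_2|\beta_3),\qquad\kappa_2=(\beta_1|\beta_3),\qquad
\kappa_3=(\beta_1|\beta_2).$$
These numbers are nonzero and $\kappa_1+\kappa_2+\kappa_3=0$. For
$\osp(2n+2|2)$ they are $2t,-t,-t$. Define
$$
g^+=\frac{\beta_2\psi_3-\partial\psi_3}{\kappa_1},\qquad
g^-=\frac{\beta_3\psi_2-\partial\psi_2}{\kappa_1},\qquad
j=\frac{\beta_3-\beta_2+\psi_3\psi_2}{\kappa_1}.
$$
These vectors satisfy the $N=2$ relations (\ref{N2}) with central charge
$$c'=3-\frac6{\kappa_1}.$$
By (\ref{Q}) they are annihilated by $Q_2$ and $Q_3$. Lemma \ref{limit} and
Theorem \ref{miura}(1) show that they generate the algebra
$\cW_\gamma(\mathfrak{sl}(2|1))$ attached to $\Pi'=\{\alpha_2,\alpha_3\}$.
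In this section $L$ denotes its conformal vector.

The orthogonal complement of $\Pi'$ in $\h_{1/2}$ is spanned by
$$\zeta=\kappa_1\beta_1-\kappa_2\beta_2-\kappa_3\beta_3,\qquad
\sigma=(\zeta|\zeta)=-2\kappa_1\kappa_2\kappa_3 .$$
Put $\chi=\psi_\zeta$ and
$$X=-2\kappa_3\,g^++2\kappa_2\,g^-+j\chi .$$

\begin{lemma}\label{super}
The vector $X$ belongs to $\cW_\gamma(\g)$, and
$$C(X)=3\sigma\,\frac{\kappa_1+2}{\kappa_1}\,X,\qquad
B(X,X)=\sigma\,\frac{(\kappa_1-2)(\kappa_1+4)}{\kappa_1^2}.$$
In particular, if $\kappa_1\ne-2$, then
$c(X)=\frac32-\frac{12}{\kappa_1(\kappa_1+2)}$.
\end{lemma}

\begin{proof}
Clearly $Q_2X=Q_3X=0$. The bosons occurring in $X$ are orthogonal to
$\Pi_1$, so $Q_\alpha X=0$ for $\alpha\in\Pi_1$. From (\ref{Q}) and
$\kappa_1=-\kappa_2-\kappa_3$ we get
\begin{align*}
\kappa_1Q_1g^+&=\kappa_2\beta_2-\kappa_2(\kappa_3+1)\beta_1
-\kappa_3\psi_1\psi_3,\\
\kappa_1Q_1g^-&=\kappa_3\beta_3-\kappa_3(\kappa_2+1)\beta_1
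-\kappa_2\psi_1\psi_2,\\
\kappa_1Q_1(j\chi)&=2\kappa_2\kappa_3
\bigl(\beta_2-\beta_3+(\kappa_2-\kappa_3)\beta_1\bigr)
+2\kappa_2^2\psi_1\psi_2-2\kappa_3^2\psi_1\psi_3 .
\end{align*}
Hence $Q_1X=0$, and $X\in\cW_\gamma(\g)$ by Lemma \ref{limit}.

Write $X=g+j\chi$ with $g=a_+g^++a_-g^-$. Put $\tilde g=a_+g^+-a_-g^-$ and
$\mu=a_+a_-=2\sigma/\kappa_1$. The relations (\ref{N2}) give
$B(X,X)=\frac{c'}3(2\mu+\sigma)$ and
$$X_{(0)}X=2\mu L+\sigma jj+\tfrac{c'}3(\partial\chi)\chi-2\tilde g\chi .$$
The weight-preserving modes of these four terms send $X$, respectively, to
$$3\mu g+2\mu j\chi,\qquad\sigma g+\tfrac23c'\sigma j\chi,\qquad
\tfrac13c'\sigma j\chi,\qquad2\sigma g+4\mu j\chi .$$
Since $c'\sigma=3\sigma-3\mu$, their sum is $3(\mu+\sigma)X$. The lemma
follows.
\end{proof}

\begin{theorem}\label{main-even}
Let $\g=\osp(2n+2|2)$ with $n\ge1$. If $k$ satisfies (\ref{even-list}), then
$W_k(\g)$ is unitary. If $n\ge3$, these are the only real non-critical levels
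at which $W_k(\g)$ is unitary.
\end{theorem}

\begin{proof}
Condition (\ref{even-list}) says that $\kappa_1=2t=p$. Let $\phi$ fix
$\delta,\epsilon_1,\dots,\epsilon_n$ and send $\epsilon_0$ to $-\epsilon_0$.
It exchanges $\alpha_2$ and $\alpha_3$, so $\phi g^\pm=g^\mp$ and $\phi j=-j$.
By Proposition \ref{classical}(3), $\cW_\gamma(\mathfrak{sl}(2|1))$ is
positive. The space $\h''$ is spanned by $\epsilon_1,\dots,\epsilon_n$, so
Proposition \ref{induction} gives the first assertion.

Let now $n\ge3$, let $t$ be real, and let $W_k(\g)$ be unitary. We have
$(\rho|\delta)=(\rho|\epsilon_0)=0$, $(\rho|\epsilon_i)=1-i$ for $i\ge1$,
$(x|\delta)=\frac12$ and $(x|\epsilon_i)=i$. Hence
$$c=\frac92+\frac9t+\sum_{i=2}^n
\Bigl(1+\frac{12}t\bigl((i-1)t+i\bigr)^2\Bigr).$$
If $-1\le t<0$, then $(i-1)t+i\ge1$ and $c<0$. If $t\le-2$, then
$|(i-1)t+i|\ge|t|/2$ for $i\ge3$, and so
$c\le\frac{13}2-\frac9{|t|}-3|t|<0$. Thus $\kappa_1>0$ or $-4<\kappa_1<-2$.
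In both cases $\kappa_1(\kappa_1+2)>0$.

By Theorem \ref{miura}(1), the weight $\frac32$ subspace is spanned by $X$.
So Lemmas \ref{NS} and \ref{super} give $\kappa_1(\kappa_1+2)=p(p+2)$ for an
integer $p\ge2$. Since $\kappa_1>-4$, we conclude that $\kappa_1=p$.
\end{proof}

\section{Unitarity of $W_k(D(2,1;a))$ for $a\notin\Q$}\label{sec-D}

In this section $\g=D(2,1;a)$, so that $\h=\h_{1/2}$. The triple
$(\kappa_1,\kappa_2,\kappa_3)$ is $t$ times a fixed triple, which is
proportional to a permutation of $(1,a,-1-a)$. The central charge is
$$c=\frac92-6\Bigl(\frac1{\kappa_1}+\frac1{\kappa_2}+\frac1{\kappa_3}\Bigr).$$

By Theorem \ref{miura}(1), the weight $\frac32$ subspace $E$ of
$\cW_\gamma(\g)$ has dimension two. Permuting the indices cyclically in Lemma
\ref{super}, we obtain three vectors $X_1=X$, $X_2$, $X_3$ of $E$. By
(\ref{Q}) and Lemma \ref{limit}, $E$ also contains the vector
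$$X_0=\sum_iu_i\psi_{u^i}+2\,\partial\psi_{\rho_\gamma},$$
which satisfies $(X_0)_{(0)}X_0=2\omega$. Thus $C(X_0)=3X_0$ and $c(X_0)=c$.

\begin{lemma}\label{lines}
The lines $\C X_0,\dots,\C X_3$ are distinct, and they are the only lines in
$E$ preserved by the map $C$. The form $B$ is nondegenerate on $E$ for all but
finitely many $t$.
\end{lemma}

\begin{proof}
The terms of $\kappa_1X_1$ which contain a boson are
$$-\beta_2(\kappa_1\psi_1-\kappa_2\psi_2+\kappa_3\psi_3)
+\beta_3(\kappa_1\psi_1+\kappa_2\psi_2-\kappa_3\psi_3).$$
So the bosons occurring in $X_1$ span $\C\beta_2+\C\beta_3$. For $X_2$ and
$X_3$ we get the other two coordinate planes, and for $X_0$ we get $\h$.
Hence the four lines are distinct.

The lines preserved by $C$ are the zeros of the binary quartic form
$v\wedge C(v)$. It is therefore enough to show that this form is nonzero.
Since there are no vectors of weight one, we have
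$X_{(0)}X_0=(X_0)_{(0)}X$ and
$$\bigl((X_0)_{(0)}X\bigr)_{(1)}X_0=X_{(1)}(X_0)_{(0)}X_0=2X_{(1)}\omega=3X .$$
It follows that $C(X_0+sX)=3X_0+9sX+O(s^2)$. For small $s\ne0$ this is not
proportional to $X_0+sX$.

Finally, $B(X_0,g^\pm)=1-2/\kappa_1$ and $B(X_0,j\chi)=0$. So, as
$t\to\infty$, we have $B(X_0,X)=O(t)$, while $B(X_0,X_0)=\frac23c$ tends to
$3$ and $B(X,X)$ grows like a nonzero multiple of $t^3$. Thus the determinant
of $B$ in the basis $X_0,X$ is a nonzero rational function of $t$.
\end{proof}

\begin{theorem}\label{main-D}
Let $a\in\C\setminus\Q$. The set $U(D(2,1;a))$ is infinite if and only if two
of the numbers $1$, $|a|$, $|1+a|$ are equal.
\end{theorem}

\begin{proof}
Assume that two of these numbers are equal. Number the roots and normalize
the form so that $(\alpha_2|\alpha_3)=1$ and
$|(\alpha_1|\alpha_2)|=|(\alpha_1|\alpha_3)|$. The last two products have sum
$-1$, so they are complex conjugates. Hence the antilinear map $\phi$ which
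fixes $\alpha_1$ and exchanges $\alpha_2$, $\alpha_3$ satisfies (\ref{real}).
Let $t=p$ be an integer with $p\ge2$. Then $\kappa_1=p$, and
$\cW_\gamma(\mathfrak{sl}(2|1))$ is positive by Proposition
\ref{classical}(3). The space $\h''$ is spanned by $\zeta$, and
$$\phi\zeta=\zeta,\qquad(\zeta|\zeta)=-2p\,|\kappa_2|^2<0 .$$
By Proposition \ref{induction}, $W_k(\g)$ is unitary for every such $p$.

Assume now that $|\kappa_1|$, $|\kappa_2|$, $|\kappa_3|$ are distinct. As
$t\to\infty$ we have $c\to\frac92$ and $c(X_i)\to\frac32$ for $i=1,2,3$. So,
after discarding finitely many $t$, we may assume that $\kappa_i\ne-2$ and
$c(X_i)\ne c$ for $i=1,2,3$, and that $B$ is nondegenerate on $E$. Then $E$
is also the weight $\frac32$ subspace of $W_k(\g)$.

Let $W_k(\g)$ be unitary for a conjugation $\phi$. By Lemma \ref{lines},
$\phi$ permutes the four lines $\C X_i$, and $c(\phi X_i)=\overline{c(X_i)}$.
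Since $c$ is real, $\phi$ fixes $\C X_0$. If it fixes $\C X_i$ with $i\ge1$,
then Lemmas \ref{NS} and \ref{super} show that $\kappa_i(\kappa_i+2)$ is
either negative or equal to $p(p+2)$ with $p\ge2$. In that case
\begin{equation}\label{alternative}
\kappa_i\in\Z\qquad\mbox{or}\qquad-2<\operatorname{Re}\kappa_i<0 .
\end{equation}

Suppose first that $\phi$ fixes all four lines. Since
$\kappa_1+\kappa_2+\kappa_3=0$, one of the $\kappa_i$, say $\kappa_1$, has
nonnegative real part. By (\ref{alternative}) it is a positive integer. As
$a\notin\Q$, neither $\kappa_2$ nor $\kappa_3$ is an integer. So their real
parts are greater than $-2$, and $\kappa_1\le3$.

Suppose next that $\phi$ exchanges two lines, say $\C X_2$ and $\C X_3$. Then
$\kappa_3(\kappa_3+2)=\bar\kappa_2(\bar\kappa_2+2)$. Since
$|\kappa_2|\ne|\kappa_3|$, this gives $\kappa_3=-2-\bar\kappa_2$. Hence
$\operatorname{Re}\kappa_1=2$, and $\kappa_1=2$ by (\ref{alternative}).

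In both cases one of the $\kappa_i$ belongs to $\{1,2,3\}$. This leaves only
finitely many values of $t$.
\end{proof}

For real $a$, two of the numbers $1$, $|a|$, $|1+a|$ can be equal only if $a$
is rational. So we have:

\begin{corollary}
If $a$ is real and irrational, then $W_k(D(2,1;a))$ is unitary for only
finitely many levels $k$.
\end{corollary}

\end{document}
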